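\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathscr{L}^n}
\newcommand{\Haus}[1]{\mathscr{H}^{#1}}
\newcommand{\NL}{\mathrm{NL}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}

\begin{document}

\title[A direct proof of the fractional Leibniz rule]{A direct proof of the Leibniz rule and of the Gauss--Green formula for $BV^{\alpha,p}$ functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the Leibniz rule of Comi and Stefani for the product of a $BV^{\alpha,p}$ function and a Besov function. One truncation argument covers all $p\in[1,+\infty]$. It needs no capacity theory and no information on the Hausdorff dimension of the fractional variation, and it shows that the additional smoothness assumed in the original statement is unnecessary. In an independent section we also recover the two companion rules for $S^{\alpha,p}$ functions, without commutator estimates.
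\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The fractional framework}

Fix $\alpha\in(0,1)$ and write
\[
\delta_hu(x)=u(x+h)-u(x),
\qquad
K(h)=\mu_{n,\alpha}\,\frac{h}{|h|^{n+\alpha+1}},
\]
where $\mu_{n,\alpha}>0$ is the usual normalizing constant, whose value plays no role here. The \emph{fractional gradient} and the \emph{non-local fractional gradient} are
\begin{equation}\label{eq:operators}
\nabla^\alpha u=\int_{\R^n}K(h)\,\delta_hu\,dh,
\qquad
\nabla^\alpha_{\NL}(f,u)=\int_{\R^n}K(h)\,\delta_hf\,\delta_hu\,dh.
\end{equation}
Given $p\in[1,+\infty]$, a function $f\in L^p(\R^n)$ is in $BV^{\alpha,p}(\R^n)$ if there is a finite $\R^n$-valued Radon measure $D^\alpha f$ such that
\begin{equation}\label{eq:def}
\int_{\R^n}\phi\,dD^\alpha f=-\int_{\R^n}f\,\nabla^\alpha\phi\,dx
\quad\text{for all }\phi\in C^\infty_c(\R^n).
\end{equation}
By the Riesz Representation Theorem, this is the componentwise form of the definition in~\cite{CS19,CSS22,CS22}. If $D^\alpha f$ has a density in $L^p$, the density is denoted by $\nabla^\alpha f$ and one writes $f\in S^{\alpha,p}(\R^n)$. The norm of this space is $\|f\|_{S^{\alpha,p}}=\|f\|_p+\|\nabla^\alpha f\|_p$.

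For $q\in[1,+\infty]$, the Besov space $B^\alpha_{q,1}(\R^n)$ consists of the functions with finite norm
\[
\|u\|_{\alpha,q}=\|u\|_q+[u]_{\alpha,q},
\qquad
[u]_{\alpha,q}=\int_{\R^n}\frac{\|\delta_hu\|_q}{|h|^{n+\alpha}}\,dh.
\]
In particular, $B^\alpha_{1,1}(\R^n)=W^{\alpha,1}(\R^n)$. The \emph{precise representative} of $g\in L^1_{\loc}(\R^n)$ is
\begin{equation}\label{eq:precise}
g^\star(x)=\lim_{t\to0^+}g_t(x),
\qquad
g_t(x)=\frac1{|B_t|}\int_{B_t(x)}g\,dy,
\end{equation}
with the convention that $g^\star(x)=0$ where there is no finite limit.

\subsection{The Leibniz rule and its local part}

The first main result of Comi and Stefani in~\cite{CS22}, Theorem~1.1 there, is a formula for $D^\alpha(fg)$ when $f\in BV^{\alpha,p}(\R^n)$, $\frac1p+\frac1q=1$ and
\begin{equation}\label{eq:cases}
g\in
\begin{cases}
B^\alpha_{q,1}(\R^n) & \text{if } 1\le p<\frac n{n-\alpha},\\[1mm]
L^\infty(\R^n)\cap B^\alpha_{q,1}(\R^n) & \text{if } \frac n{n-\alpha}\le p<\frac1{1-\alpha},\\[1mm]
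L^\infty(\R^n)\cap B^\beta_{q,1}(\R^n),\ \beta_{n,p,\alpha}<\beta<1, & \text{if } \frac1{1-\alpha}\le p<+\infty,\\[1mm]
L^\infty(\R^n)\cap W^{\alpha,1}(\R^n) & \text{if } p=+\infty.
\end{cases}
\end{equation}
Here $\beta_{n,p,\alpha}$ equals $1-\frac1p$ for $p<\frac n{1-\alpha}$, and $\big(1-\frac1p\big)\big(\alpha+\frac np\big)$ otherwise.

The difficulty lies in the term $g^\star D^\alpha f$: the limit~\eqref{eq:precise} has to exist $|D^\alpha f|$-almost everywhere. In~\cite{CS22} this is obtained by comparing Hausdorff dimensions. The measure $|D^\alpha f|$ is controlled through the absolute continuity theorem of Comi, Spector and Stefani~\cite{CSS22}. The exceptional set of $g$ is controlled, depending on $p$, through the Besov embedding theorem, through the fine theory of Bessel potentials and the comparison of capacities with Hausdorff measures~\cite{AH96}, or through a result of Ponce and Spector~\cite{PS20}. This comparison produces the case distinction in~\eqref{eq:cases}. A similar distinction appears in the later extension to fractional divergence-measure fields~\cite{CS24}. We are not aware of a different proof.

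\subsection{Main results}

We prove the rule under a single assumption, which each line of~\eqref{eq:cases} implies (see Remark~\ref{rem:cases}).

\begin{theorem}[Leibniz rule for $BV^{\alpha,p}$ and Besov functions]\label{thm:main}
Let $\alpha\in(0,1)$ and let $p,q\in[1,+\infty]$ satisfy $\frac1p+\frac1q=1$. Let $f\in BV^{\alpha,p}(\R^n)$ and $g\in B^\alpha_{q,1}(\R^n)$. Then the limit~\eqref{eq:precise} exists and is finite $|D^\alpha f|$-a.e.

Assume also that $g\in L^\infty(\R^n)$, which is automatic if $p\le\frac n{n-\alpha}$. Then $fg\in BV^{\alpha,r}(\R^n)$ for every $r\in[1,p]$, and
\begin{equation}\label{eq:leibniz}
D^\alpha(fg)=g^\star D^\alpha f+f\,\nabla^\alpha g\,\Leb+\nabla^\alpha_{\NL}(f,g)\,\Leb
\end{equation}
as finite measures. Moreover,
\begin{equation}\label{eq:gg}
D^\alpha(fg)(\R^n)=\int_{\R^n}\nabla^\alpha_{\NL}(f,g)\,dx=0,
\qquad
\int_{\R^n}f\,\nabla^\alpha g\,dx=-\int_{\R^n}g^\star\,dD^\alpha f.
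\end{equation}
\end{theorem}

The other two main results of~\cite{CS22}, Theorems~1.2 and~1.3 there, are cases~(i) and~(ii) of the next statement. It is not used in the proof of Theorem~\ref{thm:main}.

\begin{theorem}[Leibniz rules for $S^{\alpha,p}$ functions]\label{thm:bessel}
Let $\alpha\in(0,1)$, $p,q\in(1,+\infty)$, $f\in S^{\alpha,p}(\R^n)$ and $g\in S^{\alpha,q}(\R^n)$. Suppose that either
\begin{enumerate}
\item[(i)] $\frac1p+\frac1q=\frac1r$ for some $r\ge1$, or
\item[(ii)] $p=q=r$ and $f,g\in L^\infty(\R^n)$.
\end{enumerate}
Then the integral defining $\nabla^\alpha_{\NL}(f,g)$ converges absolutely a.e., $fg\in S^{\alpha,r}(\R^n)$, and
\begin{gather}
\nabla^\alpha(fg)=g\,\nabla^\alpha f+f\,\nabla^\alpha g+\nabla^\alpha_{\NL}(f,g),\label{eq:bessel}\\
\|\nabla^\alpha_{\NL}(f,g)\|_r\le c_{n,\alpha,p,q}
\begin{cases}
\|f\|_{S^{\alpha,p}}\|g\|_{S^{\alpha,q}} & \text{in case \textup{(i)}},\\
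\|\nabla^\alpha f\|_p\|g\|_\infty+\|f\|_\infty\|\nabla^\alpha g\|_p & \text{in case \textup{(ii)}}.
\end{cases}\label{eq:bessel_est}
\end{gather}
The remainder is also the weak non-local gradient of~\cite{CS22}, that is,
\begin{equation}\label{eq:weak}
\int_{\R^n}\phi\,\nabla^\alpha_{\NL}(f,g)\,dx=\int_{\R^n}f\,\nabla^\alpha_{\NL}(g,\phi)\,dx
\quad\text{for all }\phi\in C^\infty_c(\R^n).
\end{equation}
If $r=1$, then $\nabla^\alpha(fg)$, $\nabla^\alpha_{\NL}(f,g)$ and $g\,\nabla^\alpha f+f\,\nabla^\alpha g$ all have integral zero.
\end{theorem}

\subsection{The method and its sources}

The proof of Theorem~\ref{thm:main} rests on one observation: the rule for \emph{continuous} $g$ already tells us which sets are negligible. It bounds $\int\phi u\,dD^\alpha f$ by the Besov norm of $u$, and truncation does not increase this norm. Hence $|D^\alpha f|$ vanishes on the set where a potential of finite Besov norm is infinite. We write down one such potential, which dominates the variation of $t\mapsto g_t(x)$, and then pass to the limit. Only basic integration theory is used.

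The rule for continuous $g$ is due to Comi and Stefani~\cite{CS22}; Lemma~\ref{lem:continuous} is a condensed version of their computation. Lemma~\ref{lem:null} adapts the classical principle that a signed measure in the dual of a Sobolev space does not charge sets of zero capacity, see Grun-Rehomme~\cite{G77} and Brezis--Browder~\cite{BB79}. Trapping exceptional points in the infinity set of a potential is also classical~\cite{AH96}, and the fine behavior of Besov functions in terms of capacity is studied in~\cite{N89,HKT17}. What we add is the use of this principle in place of the dimension comparison, with a potential whose norm is estimated in one line for every~$q$. None of these results is assumed below.

In Theorem~\ref{thm:bessel}, the estimate in case~(i) is essentially that of~\cite{CS22}. Case~(ii) is derived there from the theorems of Kenig--Ponce--Vega~\cite{KPV93} and Coifman--Rochberg--Weiss~\cite{CRW76}. We replace both by a pointwise bound, obtained by Hedberg's method~\cite{H72} and in the spirit of Maz'ya--Shaposhnikova~\cite{MS99}. The algebra property of bounded Bessel potentials itself goes back to Strichartz~\cite{S67}.

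\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains two elementary lemmas. Theorem~\ref{thm:main} is proved in Section~\ref{sec:bv}, and Theorem~\ref{thm:bessel} in Section~\ref{sec:bessel}.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}

Integrals with no domain are over $\R^n$, $\|\cdot\|_p$ is the norm of $L^p(\R^n)$, and $\omega_n=|B_1|$. Standard mollifiers are denoted by $\rho_\eps$. The letter $C$ stands for constants depending only on $n$ and $\alpha$. Every $u\in W^{1,q}(\R^n)$ has $\|u\|_{\alpha,q}<+\infty$, because $\|\delta_hu\|_q\le\min\{2\|u\|_q,|h|\,\|\nabla u\|_q\}$.

We call \emph{swap} the change of variables $(x,h)\mapsto(x+h,-h)$. It preserves the Lebesgue measure of $\R^{2n}$, exchanges $u(x)$ with $u(x+h)$, and changes the sign of both $K(h)$ and $\delta_hu(x)$.

In this section and the next, $p,q\in[1,+\infty]$ are conjugate exponents.

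\subsection{Approximation and duality in Besov spaces}

\begin{lemma}[Approximation]\label{lem:approx}
Let $\kappa_t$ be either $\rho_t$ or $\chi_{B_t}/|B_t|$. If $u\in B^\alpha_{q,1}(\R^n)$, then $\|\kappa_t*u-u\|_{\alpha,q}\to0$ as $t\to0^+$.
\end{lemma}

\begin{proof}
Let $v_t=\kappa_t*u-u$. Minkowski's inequality gives
\[
\|v_t\|_q\le Ct^{-n}\int_{B_t}\|\delta_hu\|_q\,dh\le Ct^\alpha[u]_{\alpha,q}\to0.
\]
Since $\|\delta_hv_t\|_q\le2\min\{\|v_t\|_q,\|\delta_hu\|_q\}$, dominated convergence gives $[v_t]_{\alpha,q}\to0$.
\end{proof}

It is convenient to merge the last two terms of~\eqref{eq:leibniz} into
\[
T_fu(x)=f(x)\,\nabla^\alpha u(x)+\nabla^\alpha_{\NL}(f,u)(x)=\int K(h)\,f(x+h)\,\delta_hu(x)\,dh.
\]

\begin{lemma}[Duality]\label{lem:T}
Let $f\in L^p(\R^n)$ and $u\in B^\alpha_{q,1}(\R^n)$. Then $f\,\nabla^\alpha u$ and $\nabla^\alpha_{\NL}(f,u)$ are integrable, $\|T_fu\|_1\le\mu_{n,\alpha}\|f\|_p[u]_{\alpha,q}$, and
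\begin{equation}\label{eq:swap}
\int\psi\,T_fu\,dx=\iint K(h)\,f(x)\,\psi(x+h)\,\delta_hu(x)\,dh\,dx
\quad\text{for all }\psi\in L^\infty(\R^n).
\end{equation}
In particular, $\int\nabla^\alpha_{\NL}(f,u)\,dx=0$.
\end{lemma}

\begin{proof}
By H\"older's inequality in $x$, both $K(h)f(x)\delta_hu(x)$ and $K(h)f(x+h)\delta_hu(x)$ have norm at most $\mu_{n,\alpha}\|f\|_p[u]_{\alpha,q}$ in $L^1(\R^{2n})$. This proves the first two claims, and~\eqref{eq:swap} follows by a swap. For $\psi=1$ it reads $\int T_fu\,dx=\int f\,\nabla^\alpha u\,dx$, which is the last claim.
\end{proof}

\section{The Leibniz rule for \texorpdfstring{$BV^{\alpha,p}$}{BV(alpha,p)} functions}\label{sec:bv}

Throughout this section, $f\in BV^{\alpha,p}(\R^n)$ is fixed.

\subsection{Products with continuous Besov functions}

For $\phi\in C^\infty_c(\R^n)$ and $u\in B^\alpha_{q,1}(\R^n)$, set
\[
\Lambda_\phi(u)=-\int fu\,\nabla^\alpha\phi\,dx-\int\phi\,T_fu\,dx.
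\]
This is linear in $u$. By Lemma~\ref{lem:T},
\begin{equation}\label{eq:bound}
|\Lambda_\phi(u)|\le C_\phi\,\|u\|_{\alpha,q},
\qquad
C_\phi=\|f\|_p\big(\|\nabla^\alpha\phi\|_\infty+\mu_{n,\alpha}\|\phi\|_\infty\big).
\end{equation}

\begin{lemma}[Continuous factors]\label{lem:continuous}
If $u\in B^\alpha_{q,1}(\R^n)$ is continuous, then
\begin{equation}\label{eq:continuous}
\int\phi u\,dD^\alpha f=\Lambda_\phi(u)
\quad\text{for all }\phi\in C^\infty_c(\R^n).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $u$ is smooth, so that $\phi u$ is admissible in~\eqref{eq:def}. Multiply the identity
\[
\delta_h(\phi u)(x)=u(x)\,\delta_h\phi(x)+\phi(x+h)\,\delta_hu(x)
\]
by $-K(h)f(x)$ and integrate in $h$ and $x$. By~\eqref{eq:def} and~\eqref{eq:swap}, the result is~\eqref{eq:continuous}. In general, apply this to $\rho_\eps*u$, which tends to $u$ locally uniformly and, by Lemma~\ref{lem:approx}, in $B^\alpha_{q,1}(\R^n)$. Then use~\eqref{eq:bound}.
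\end{proof}

\subsection{Negligible sets}

\begin{lemma}[Infinity sets are negligible]\label{lem:null}
Let $0\le H_1\le H_2\le\cdots$ be continuous functions with $A=\sup_j\|H_j\|_{\alpha,q}<+\infty$, and let $H=\sup_jH_j$. Then $|D^\alpha f|(\{H=+\infty\})=0$.
\end{lemma}

\begin{proof}
For $\lambda>0$, the function $u=\min\{\lambda H_j,1\}$ is continuous, with $|u|\le\lambda H_j$ and $|\delta_hu|\le\lambda|\delta_hH_j|$. Hence~\eqref{eq:bound} and~\eqref{eq:continuous} give
\[
\left|\int\phi\,\min\{\lambda H_j,1\}\,dD^\alpha f\right|\le C_\phi A\lambda
\quad\text{for all }\phi\in C^\infty_c(\R^n).
\]
Let $j\to+\infty$ and then $\lambda\to0^+$. The truncations lie in $[0,1]$ and converge at every point to the indicator function of the Borel set $N=\{H=+\infty\}$. Therefore $\int_N\phi\,dD^\alpha f=0$ for every $\phi$. This means that the restriction of $D^\alpha f$ to $N$ is the zero measure, so its total variation $|D^\alpha f|(N)$ is zero.
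\end{proof}

\subsection{A potential controlling the averages}

For $g\in B^\alpha_{q,1}(\R^n)$, define
\begin{equation}\label{eq:H}
H(x)=\int_{B_1}\int_{\R^n}\frac{|\delta_hg(y)|}{(|x-y|+|h|)^{2n}}\,dy\,dh\in[0,+\infty],
\qquad x\in\R^n.
\end{equation}

\begin{lemma}[Properties of the potential]\label{lem:H}
The function $H$ has the following properties.
\begin{enumerate}
\item[(i)] $H$ is finite $|D^\alpha f|$-a.e. If $q\ge\frac n\alpha$, then $H$ is bounded.
\item[(ii)] If $H(x)<+\infty$, then the limit~\eqref{eq:precise} exists and $|g^\star(x)-g_{1/2}(x)|\le CH(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Proof of \textup{(i)}}. Let $k(x)=(1+|x|)^{-2n}$ and $k_t(x)=t^{-n}k(x/t)$. Then $H$ is the increasing limit, at every point, of
\[
H_j=\int_{\{1/j<|h|<1\}}k_{|h|}*|\delta_hg|\;\frac{dh}{|h|^n}.
\]
Since $k\in W^{1,1}(\R^n)\cap W^{1,\infty}(\R^n)$, each $H_j$ is Lipschitz by H\"older's inequality, and $\|k\|_{\alpha,1}<+\infty$. By scaling, $\|k_t\|_{\alpha,1}\le t^{-\alpha}\|k\|_{\alpha,1}$ for $t\le1$. As $\delta_h$ commutes with convolutions, the inequalities of Minkowski and Young give
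\[
\|H_j\|_{\alpha,q}\le\int_{B_1}\|k_{|h|}\|_{\alpha,1}\,\|\delta_hg\|_q\,\frac{dh}{|h|^n}\le\|k\|_{\alpha,1}\,[g]_{\alpha,q}.
\]
So Lemma~\ref{lem:null} applies. If $q\ge\frac n\alpha$, then $\|k_t\|_p=t^{-n/q}\|k\|_p\le t^{-\alpha}\|k\|_p$ for $t\le1$, and H\"older's inequality gives $H\le\|k\|_p[g]_{\alpha,q}$ everywhere.

\smallskip

\textit{Proof of \textup{(ii)}}. Polar coordinates show that $t\mapsto g_t(x)$ is locally absolutely continuous on $(0,+\infty)$ and that, for a.e.\ $t$,
\[
\partial_tg_t(x)=\frac1{(\omega_nt^n)^2}\int_{\partial B_t(x)}\int_{B_t(x)}\big(g(y)-g(z)\big)\,dz\,d\Haus{n-1}(y).
\]
Put $h=z-y$. If $t<\frac12$, then $|h|<1$ and $|x-y|+|h|\le3t$ on the domain of integration. Integrating in $t$, we find
\[
\int_0^{1/2}|\partial_tg_t(x)|\,dt\le\frac{9^n}{\omega_n^2}\,H(x),
\]
and both claims follow.
\end{proof}

\subsection{Products with Besov functions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
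By Lemma~\ref{lem:H}, $g_t\to g^\star$ holds $|D^\alpha f|$-a.e. If $p\le\frac n{n-\alpha}$, that is $q\ge\frac n\alpha$, then $H$ is bounded, and so is $g_{1/2}$ by H\"older's inequality. Thus $g^\star$ is bounded, and $g\in L^\infty(\R^n)$ by Lebesgue's Differentiation Theorem.

\smallskip

\textit{Step 1: proof of~\eqref{eq:leibniz}}. Let $g\in L^\infty(\R^n)$. The averages $g_t$ are continuous, are bounded by $\|g\|_\infty$, and tend to $g$ in $B^\alpha_{q,1}(\R^n)$ by Lemma~\ref{lem:approx}. Take $u=g_t$ in~\eqref{eq:continuous} and let $t\to0^+$. Dominated convergence on the left and~\eqref{eq:bound} on the right give $\int\phi g^\star\,dD^\alpha f=\Lambda_\phi(g)$. In other words, the finite measure $\nu=g^\star D^\alpha f+T_fg\,\Leb$ satisfies
\begin{equation}\label{eq:nu}
\int\phi\,d\nu=-\int fg\,\nabla^\alpha\phi\,dx
\quad\text{for all }\phi\in C^\infty_c(\R^n).
\end{equation}
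Since $fg\in L^1(\R^n)\cap L^p(\R^n)$, we conclude that $fg\in BV^{\alpha,r}(\R^n)$ for all $r\in[1,p]$, with $D^\alpha(fg)=\nu$.

\smallskip

\textit{Step 2: proof of~\eqref{eq:gg}}. Take $\phi=\eta(\cdot/R)$ in~\eqref{eq:nu}, where $\eta\in C^\infty_c(\R^n)$ and $\eta(0)=1$. The right-hand side is at most $R^{-\alpha}\|\nabla^\alpha\eta\|_\infty\|fg\|_1$ in modulus, so $R\to+\infty$ gives $\nu(\R^n)=0$. The remainder has integral zero by Lemma~\ref{lem:T}. Evaluating~\eqref{eq:leibniz} on $\R^n$ now gives the last identity.
\end{proof}

\begin{remark}[The original assumptions]\label{rem:cases}
Theorem~\ref{thm:main} covers the first, second and fourth lines of~\eqref{eq:cases} as they stand. In the third line, $\beta_{n,p,\alpha}\ge\alpha$. Indeed, $1-\frac1p\ge\alpha$ for $p\ge\frac1{1-\alpha}$, while for $p\ge\frac n{1-\alpha}$ we have
\[
\Big(1-\frac1p\Big)\Big(\alpha+\frac np\Big)-\alpha=\frac1p\Big(n-\alpha-\frac np\Big)\ge\frac{n-1}p\ge0.
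\]
Hence $\beta>\alpha$, and splitting the seminorm at $|h|=1$ shows that $B^\beta_{q,1}(\R^n)\subset B^\alpha_{q,1}(\R^n)$. So Theorem~\ref{thm:main} contains all of~\cite[Theorem~1.1]{CS22}.
\end{remark}

\begin{remark}[Divergence-measure fields]
Besides $f\in L^p(\R^n)$, only~\eqref{eq:def} was used. Let $F\in L^p(\R^n;\R^n)$ have a finite measure as its fractional divergence, in the sense of~\cite{CS24}. Replacing $K(h)f$ with $K(h)\cdot F$, and $D^\alpha f$ with that measure, the same proof gives the Leibniz rule of~\cite[Theorem~1.8]{CS24} for every $g\in L^\infty(\R^n)\cap B^\alpha_{q,1}(\R^n)$.
\end{remark}

\section{The Leibniz rules for \texorpdfstring{$S^{\alpha,p}$}{S(alpha,p)} functions}\label{sec:bessel}

In this section $p\in(1,+\infty)$. We quote three linear facts.
\begin{enumerate}
\item[(a)] $C^\infty_c(\R^n)$ is dense in $S^{\alpha,p}(\R^n)$, see~\cite[Appendix~A]{BCCS22}.
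\item[(b)] There is a constant $c_{n,\alpha}$ such that the kernel $\Gamma(z)=c_{n,\alpha}\,z\,|z|^{\alpha-n-1}$ satisfies $\delta_hu(x)=\int\delta_h\Gamma(z)\cdot\nabla^\alpha u(x-z)\,dz$ for all $u\in C^\infty_c(\R^n)$, see~\cite{SS15} and~\cite[Section~3]{CS19}.
\item[(c)] The Hardy--Littlewood maximal operator $M$ is bounded on $L^p(\R^n)$, and $\Psi*|v|\le\|\Psi\|_1Mv$ if $\Psi\ge0$ is radial and non-increasing, see~\cite[Chapters~I and~III]{S70}.
\end{enumerate}

\subsection{A pointwise estimate for the non-local part}

Let
\[
\mathcal D^\alpha_{\NL}(f,g)=\int\frac{|\delta_hf|\,|\delta_hg|}{|h|^{n+\alpha}}\,dh.
\]

\begin{lemma}[Differences of $S^{\alpha,p}$ functions]\label{lem:diff}
If $f\in S^{\alpha,p}(\R^n)$, then
\begin{equation}\label{eq:transl}
\|\delta_hf\|_p\le C\min\{1,|h|^\alpha\}\,\|f\|_{S^{\alpha,p}}.
\end{equation}
If $f$ is also bounded, then
\begin{equation}\label{eq:hedberg}
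\mathcal D^\alpha_{\NL}(f,f)\le C\,\|f\|_\infty\,M(\nabla^\alpha f)
\quad\text{a.e.\ in }\R^n.
\end{equation}
\end{lemma}

\begin{proof}
We have $|\Gamma(z)|\le C|z|^{\alpha-n}$, and $|\delta_h\Gamma(z)|\le C|h|\,|z|^{\alpha-n-1}$ for $|z|>2|h|$. Hence $\|\delta_h\Gamma\|_1\le C|h|^\alpha$. By~(a) and Young's inequality, formula~(b) holds for $f$, for every $h$ and a.e.\ $x$. This gives~\eqref{eq:transl}.

Fix $s\in(1,2)$ with $s(n-\alpha)<n$, so that $\Gamma\in L^s_{\loc}$. Using the first bound on $\Gamma$ for $|z|\le2t$ and the second for $|z|>2t$, we get
\[
\left(\frac1{|B_t|}\int_{B_t}|\delta_h\Gamma(z)|^s\,dh\right)^{1/s}\le C|z|^{\alpha-n}\min\Big\{1,\frac t{|z|}\Big\}.
\]
The right-hand side is radial and non-increasing in $z$, with integral $Ct^\alpha$. Write $A=\|f\|_\infty$ and $m=M(\nabla^\alpha f)(x)$. By Fubini's Theorem, Minkowski's inequality and~(c), for a.e.\ $x$ and all $t>0$ the mean of $|\delta_hf(x)|^s$ over $h\in B_t$ is at most $C(t^\alpha m)^s$. Since $|\delta_hf|\le2A$, it follows that
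\[
\frac1{|B_t|}\int_{B_t}|\delta_hf(x)|^2\,dh\le C\min\big\{A^2,A^{2-s}(t^\alpha m)^s\big\}.
\]
We may assume $0<Am<+\infty$. Multiply by $t^{-1-\alpha}$ and integrate over $t>0$. The left-hand side becomes a constant multiple of $\mathcal D^\alpha_{\NL}(f,f)(x)$. With $\tau=t^\alpha m/A$, the right-hand side becomes $CAm\int_0^\infty\min\{1,\tau^s\}\,\tau^{-2}\,d\tau$, and this integral converges because $s>1$.
\end{proof}

\subsection{Products of two \texorpdfstring{$S^{\alpha,p}$}{S(alpha,p)} functions}

\begin{proof}[Proof of Theorem~\ref{thm:bessel}]
\textit{Step 1: proof of~\eqref{eq:bessel_est}}. In case~(i), the inequalities of Minkowski and H\"older, together with~\eqref{eq:transl}, give
\[
\|\mathcal D^\alpha_{\NL}(f,g)\|_r\le C\,\|f\|_{S^{\alpha,p}}\|g\|_{S^{\alpha,q}}\int\frac{\min\{1,|h|^{2\alpha}\}}{|h|^{n+\alpha}}\,dh,
\]
and the integral is finite. In case~(ii), the Cauchy--Schwarz inequality and~\eqref{eq:hedberg} give
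\[
\mathcal D^\alpha_{\NL}(f,g)\le\sqrt{\mathcal D^\alpha_{\NL}(f,f)\,\mathcal D^\alpha_{\NL}(g,g)}
\le C\big(\|g\|_\infty M(\nabla^\alpha f)+\|f\|_\infty M(\nabla^\alpha g)\big),
\]
and we apply~(c). In both cases $\mathcal D^\alpha_{\NL}(f,g)\in L^r(\R^n)$, and absolute convergence and~\eqref{eq:bessel_est} follow.

\smallskip

\textit{Step 2: proof of~\eqref{eq:weak}}. Let $a=p$ in case~(i) and $a=+\infty$ in case~(ii). Choose $b\in[1,+\infty]$ with $\frac1a+\frac1q+\frac1b=1$. For $\phi\in C^\infty_c(\R^n)$ and $u\in L^q(\R^n)$,
\begin{equation}\label{eq:triple}
\int|f|\,\mathcal D^\alpha_{\NL}(u,\phi)\,dx\le2\,\|f\|_a\|u\|_q[\phi]_{\alpha,b}.
\end{equation}
By this and Step~1, both sides of~\eqref{eq:weak} are absolutely convergent double integrals. Averaging each with its swap, we see that both equal $-\frac12\iint K(h)\,\delta_hf\,\delta_hg\,\delta_h\phi\,dh\,dx$.

\smallskip

\textit{Step 3: proof of~\eqref{eq:bessel}}. The function $u=\rho_\eps*g$ is smooth, bounded and Lipschitz. Testing~\eqref{eq:def} for $g$ with translates of $\rho_\eps$ shows that $\nabla^\alpha u=\rho_\eps*\nabla^\alpha g$. Now test~\eqref{eq:def} for $f$ with $\phi u$. Since $\delta_h(\phi u)=u\,\delta_h\phi+\phi\,\delta_hu+\delta_hu\,\delta_h\phi$, we get
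\[
\int\phi u\,\nabla^\alpha f\,dx=-\int f\,\big(u\,\nabla^\alpha\phi+\phi\,\nabla^\alpha u+\nabla^\alpha_{\NL}(u,\phi)\big)\,dx.
\]
Let $\eps\to0^+$. The left-hand side converges because $g\in L^{p/(p-1)}_{\loc}(\R^n)$ in both cases. The right-hand side converges by H\"older's inequality and~\eqref{eq:triple}, because $u\to g$ and $\nabla^\alpha u\to\nabla^\alpha g$ in $L^q$. By~\eqref{eq:weak}, the limit identity is the weak form of~\eqref{eq:bessel}. As $fg$ and the right-hand side of~\eqref{eq:bessel} are in $L^r$, we have $fg\in S^{\alpha,r}(\R^n)$.

Finally, let $r=1$. Testing with $\eta(\cdot/R)$, as in Step~2 of the proof of Theorem~\ref{thm:main}, gives $\int\nabla^\alpha(fg)\,dx=0$. The function $K(h)\,\delta_hf\,\delta_hg$ is integrable on $\R^{2n}$ and changes sign under the swap, so $\int\nabla^\alpha_{\NL}(f,g)\,dx=0$. The remaining identity follows from~\eqref{eq:bessel}.
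\end{proof}

\end{document}
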